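\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Compactly supported tight Gabor windows]{Smooth compactly supported tight Gabor windows for planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
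A Parseval window for a lattice $\Lambda\subset\R^2$ is a function whose Gabor system over $\Lambda$ is a Parseval frame for $L^2(\R)$. We prove that every lattice of density greater than one has a Parseval window in $C_c^\infty(\R)$. Earlier constructions require the projection of $\Lambda$ on the time axis to be discrete, which excludes almost every lattice. When this projection is dense, we show that the support can be placed in any interval. Together with a recent theorem of Liehr at density one, this determines all planar lattices that have a compactly supported Parseval window.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For $z=(t_z,\omega_z)\in\R^2$ let $\pi(z)f(x)=\e^{2\pi\ii\omega_z(x-t_z/2)}f(x-t_z)$. Given $g\in L^2(\R)$ and a lattice $\Lambda\subset\R^2$, the system
$$\cG(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$$
is a \emph{Gabor frame} if, for some $A,B>0$ and all $f\in L^2(\R)$,
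$$A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\ip{f}{\pi(\lambda)g}|^2\le B\|f\|_2^2 .$$
When $A=B=1$ we call $g$ a \emph{Parseval window} for $\Lambda$. In this case
$$f=\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g}\,\pi(\lambda)g,$$
and the expansion is local in time if $g$ has compact support. General background can be found in \cite{Gr}.

Which lattices have a compactly supported Parseval window, and which have a smooth one? The study of these questions for general lattices goes back to Han and Wang \cite{HW} and to Pfander, Rashkov and Wang \cite{PRW}. Write $D$ for the density of $\Lambda$ and
$$t(\Lambda)=\{t_\lambda:\lambda\in\Lambda\}$$
for its time projection, which is either discrete or dense in $\R$. The following is known.

\begin{enumerate}
\item[(a)] A Parseval window in $L^2(\R)$ exists if and only if $D\ge1$, \cite{Be}.
\item[(b)] One in the Schwartz class $\cS$ exists if and only if $D>1$, \cite{FK,Ja,Ly,SW}. The corresponding classification on $\R^d$ was recently completed, \cite{CKP,DLT,ETV}.
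\item[(c)] Rectangular lattices with $D>1$ have Parseval windows in $C_c^\infty(\R)$, \cite{DGM}. Versions for separable lattices in $\R^{2d}$, and for some generating matrices with a zero block, are in \cite{CKP,PRW}. A rotated square lattice is also treated in \cite{CKP}.
\item[(d)] Lattices with a rational generating matrix and $D\ge 1$ have compactly supported Parseval windows, \cite{HW}.
\item[(e)] If $D=1$, a compactly supported Parseval window exists if and only if $t(\Lambda)$ is discrete. This theorem of Liehr \cite[Theorem 1.1]{Li} proves a conjecture from \cite{HW}. It is stated there for orthonormal bases, which at density one are the same as Parseval Gabor frames.
\end{enumerate}

In the plane, all the constructions in (c)--(e) concern lattices with discrete time projection, and these form a set of measure zero. On any other lattice with $D>1$ a truncated Gaussian still generates a frame, but the usual passage to a tight frame need not preserve compact support. We know of no earlier example of a compactly supported Parseval window, smooth or not, for a planar lattice with dense time projection, and (e) could suggest that there is none.

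\subsection{Our contributions}
We show that the obstruction in (e) disappears as soon as $D>1$. No arithmetic condition on the lattice or on its density is needed.

We first fix notation and collect the standard facts that we use. Let $\Gamma=D\Lambda$ be the adjoint lattice. Let $\cB$ be the algebra of operators $b=\sum_{\mu\in\Gamma}b_\mu\pi(\mu)$ such that
$$\|b\|_s=\sum_{\mu\in\Gamma}|b_\mu|(1+|\mu|)^s<\infty\quad\text{for all } s\ge0,$$
and define $\cA$ in the same way over $\Lambda$. The coefficients are determined by the operator. The numbers $t_\mu$ with $b_\mu\ne0$ are called the \emph{lags} of $b$. On $\cS$ we use the norms $\|f\|_{(s)}=\sum_{m+n\le s}\|X^mP^nf\|_2$, where $Xf(x)=xf(x)$ and $Pf=f'/(2\pi\ii)$. For $f,g\in\cS$ put
$$[f,g]=\sum_{\mu\in\Gamma}\ip{f}{\pi(\mu)g}\pi(\mu),\qquad
\Theta_{f,g}=\frac1D\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g}\pi(\lambda).$$
The lags of both operators lie in $\supp f-\supp g$.

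\begin{prop}\label{known}
Let $f,g,h\in\cS$, $a\in\cA$ and $b\in\cB$.
\begin{enumerate}
\item \cite{Lu,Ri} The algebras $\cA$ and $\cB$ act continuously on $\cS$, the maps $(f,g)\mapsto[f,g]\in\cB$ and $(f,g)\mapsto\Theta_{f,g}\in\cA$ are continuous, and
$$[bf,g]=b[f,g],\quad [f,g]^*=[g,f],\quad [af,g]=[f,a^*g],\quad [f,g]h=\Theta_{h,g}f.$$
In particular, if $[g,g]=1$, then $D^{-1/2}g$ is a Parseval window for $\Lambda$.
\item \cite{Gr,Ja} $\cG(g,\Lambda)$ is a frame if and only if $\cG(g,\Gamma)$ is a Riesz sequence, if and only if $[g,g']=1$ for some $g'\in\cS$.
\item \cite{Ly,SW} If $D>1$, then $\cG(\e^{-cx^2},\Lambda)$ is a frame for every $c>0$.
\item \cite{Fo} For $S\in SL_2(\R)$ there is a unitary (metaplectic) operator $\cM$ with $\cM\pi(z)\cM^*=\pi(Sz)$. It is an automorphism of $\cS$ and preserves even functions. Moreover $\cM^*X\cM=S_{11}X+S_{12}P$ and $\cM^*P\cM=S_{21}X+S_{22}P$. If $S_{12}=0$, then $\cM$ is a dilation by $S_{11}$ followed by multiplication by a chirp. If $S_{12}\neq0$, then
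$$|\cM f(x)|=|S_{12}|^{-1/2}\Big|\int f(\xi)\,\e^{\pi\ii(S_{11}\xi^2-2x\xi)/S_{12}}\,d\xi\Big|.$$
\item \cite{Jaf} If a matrix indexed by $\Lambda$ is invertible on $\ell^2(\Lambda)$ and its entries are $O((1+|\lambda-\lambda'|)^{-s})$ for every $s$, then so are the entries of its inverse.
\end{enumerate}
\end{prop}

Our main result, proved in Section~\ref{sec2}, is the following.

\begin{thm}\label{th:main}
Let $\Lambda\subset\R^2$ be a lattice of density $D$, and let $I$ be a nonempty bounded open interval. Then $\Lambda$ has a Parseval window in $C_c^\infty(I)$ if and only if $D>1$ and $I+t(\Lambda)=\R$.

In particular, every lattice with $D>1$ has a Parseval window in $C_c^\infty(\R)$, and if $t(\Lambda)$ is dense its support can be made arbitrarily small.
\end{thm}

Combined with (a) and (e), this answers the existence question in the plane.

\begin{cor}\label{cor:main}
A lattice $\Lambda\subset\R^2$ has a compactly supported Parseval window in $L^2(\R)$ if and only if either $D>1$, or $D=1$ and $t(\Lambda)$ is discrete.
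\end{cor}

Our starting point is the method that Atindehou, Kouagou and Okoudjou \cite{AKO}, following \cite{CKK,LN}, applied to frame sets of splines; see also \cite{BK}. They prescribe a compact support for the dual window. The duality relations then become a finite banded system, and gaps in the supports make it triangular enough to be solved. For a lattice with dense time projection this reduction is not directly available. We apply it instead at each scale of a continued fraction expansion, where a metaplectic operator makes the lattice rectangular. There, a finite bidiagonal system over $\cB$ gives a dual for the sum of two consecutive members of a sequence of ever narrower windows. A weighted Neumann series joins these partial duals into an exact, compactly supported dual for the sum of the whole sequence. Finally, a Fej\'er--Riesz factorization in $\cA$ turns this dual pair into a Parseval window.

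\begin{rem}
Several other ingredients have earlier sources. Continued fractions were used to study rotation algebras in \cite{PV}. Lemma~\ref{lem:fr} is a smooth version of the factorization theorems of Helson--Lowdenslager \cite{HL} and Arveson \cite{Ar}. The densities $D=1+1/p$, $p=1,2,\dots$, which we call \emph{exceptional}, need an additional argument. It combines the matrices of Zibulski and Zeevi \cite{ZZ}, a codimension count related to the rank conditions in \cite{CKP,ETV}, and H\"ormander's method for B\'ezout equations \cite{Ho}.
\end{rem}

\section{Compactly supported dual pairs and Parseval windows}\label{sec2}

Let $D>1$. Most of this section is devoted to finding $g,h\in C_c^\infty(\R)$ with $[g,h]=1$. We will use the inequality
\begin{equation}\label{eq:sum}
(1+|\mu_1+\dots+\mu_l|)^s\le l^s\sum_{i=1}^l(1+|\mu_i|)^s .
\end{equation}
For a square matrix $B$ over $\cB$, let $\|B\|_s$ be the sum of the norms of its entries. If $\|B\|_0\le\frac12$, then \eqref{eq:sum} gives $\|B^l\|_s\le l^{s+1}2^{1-l}\|B\|_s$. Hence $1+B$ is invertible over $\cB$, and $\|(1+B)^{-1}\|_s$ is bounded in terms of $\|B\|_s$. The same holds for $\cA$.

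In the first three lemmas we work with the model lattices
$$\Lambda_0=\Z\times D^{-1}\Z,\qquad \Gamma_0=\Z e_1+\Z e_2,\qquad e_1=(D,0),\quad e_2=(0,1).$$
Call $(v,v')\in\cS^2$ a \emph{link of order $k$} if the bidiagonal system
\begin{equation}\label{eq:link}
[v,f_i]+[v',f_{i-1}]=b_i\quad(0\le i\le k),\qquad f_{-1}=f_k=0,
\end{equation}
has a solution $f_0,\dots,f_{k-1}\in\cS$ for all $b_0,\dots,b_k\in\cB$. For $b_i=\delta_{i,0}$ the system says that $[v+zv',\sum_iz^if_i]=1$ for every real $z$. Reversing the indices shows that $(v',v)$ is a link whenever $(v,v')$ is.

Links are stable under small perturbations and under suitable large translations.

\begin{lemma}\label{lem:stable}
Let $(v,v')$ be a link of order $k$.
\begin{enumerate}
\item[(a)] All pairs sufficiently close to $(v,v')$ in $\cS^2$ are links of order $k$.
\item[(b)] There is a set of integers $m$ with bounded gaps for which the following holds. With $U=\pi(me_1)$, the system \eqref{eq:link} for the pair $(v,Uv')$ and $b_i=\delta_{i,0}$ has a solution $(U^{-i}f_i)_i$, where the $f_i$ lie in a bounded subset of $\cS$ that does not depend on $m$.
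\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le l\le k$ let $(f_i^l)_i$ solve \eqref{eq:link} with $b_i=\delta_{i,l}$. The automorphism $\alpha(b)=UbU^*$ multiplies the coefficient of $b$ at $n_1e_1+n_2e_2$ by $\e^{-2\pi\ii mn_2D}$. For $w,w'\in\cS$ define a matrix over $\cB$ by
$$G_{il}=\alpha^{-i}\big([w,f_i^l]+\alpha[w',f_{i-1}^l]\big),\qquad 0\le i,l\le k.$$
It is the identity when $(w,w')=(v,v')$ and $m=0$. By continuity and dominated convergence, $\|G-1\|_0\le\frac12$ if $(w,w')$ is close to $(v,v')$ and $mD$ is close to an integer. The integers $m$ with this last property have bounded gaps.

Given $c\in\cB^{k+1}$, put $c'=G^{-1}c$ and $f_i=\sum_l\alpha^i(c'_l)^*f_i^l$. Then
$$[w,U^{-i}f_i]+[Uw',U^{1-i}f_{i-1}]=\big([w,f_i]+\alpha[w',f_{i-1}]\big)U^i=\alpha^i(c_i)U^i.$$
Taking $m=0$ proves (a). Taking $(w,w')=(v,v')$ and $c_i=\delta_{i,0}$ proves (b), because $\alpha$ preserves every norm $\|\cdot\|_s$.
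\end{proof}

Summing a Fourier series gives
\begin{equation}\label{eq:walnut}
[f,g]=\sum_{l\in\Z}m_l\,\pi(le_1),\qquad m_l(x)=\sum_{n\in\Z}f(x+n)\overline{g(x+n-lD)} .
\end{equation}
Let $0<\rho<D-1$. As in \cite{DGM}, choose a smooth even $\phi\ge0$ that is positive exactly on $(-\frac{1+\rho}2,\frac{1+\rho}2)$ and satisfies $\sum_n\phi(x+n)^2=1$. Put $\psi=\phi(\cdot-1-\rho)$. By \eqref{eq:walnut},
$$[\phi,\phi]=[\psi,\psi]=1.$$
The next lemma is where gaps in the supports make the banded system terminate.

\begin{lemma}\label{lem:nil}
Suppose that $D$ is not exceptional. If $\rho$ is small, there is $k_0$ such that $[\chi\psi,\phi]^{k_0}=0$ for every $\chi\in C^\infty(\R)$. Moreover, $(\phi,\psi)$ is a link of order $2k_0$.
\end{lemma}

\begin{proof}
The product $\psi\,\phi(\cdot-lD)$ vanishes unless $l=1$, and for $l=1$ it vanishes outside an interval of length $\max(0,2+2\rho-D)$. Thus $[\chi\psi,\phi]=m_1\pi(e_1)$, where $m_1$ vanishes on a fixed arc of $\R/\Z$ of length $\min(1,D-1-2\rho)$. It suffices to find $k_0$ such that every progression $x,x-D,\dots,x-(k_0-1)D$ meets this arc. If $D$ is irrational and $2\rho<D-1$, this follows from the minimality of the rotation by $D$. If $D=q/p$ in lowest terms, then $q\ge p+2$. For $2\rho<1/p$ we have $D-1-2\rho>1/p$, so $k_0=p$ works.

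Let $n=[\psi,\phi]$, and consider \eqref{eq:link} with $k=2k_0$ and $b_i=\delta_{i,l}$. If $l\le k_0$, take $f^l_{l+j}=(-n^*)^j\phi$ for $0\le j<k_0$. If $l>k_0$, take $f^l_{l-1-j}=(-n)^j\psi$ for $0\le j<k_0$. Set the other $f_i^l$ equal to zero. Since $n^{k_0}=0$, these are solutions. For a general right-hand side use $f_i=\sum_lb_l^*f_i^l$.
\end{proof}

Fix such a $\rho$. Let $R\in SL_2(\R)$ be given by $Re_1=e_2$ and $Re_2=-e_1$. Its metaplectic operator $\cR$ is a dilated Fourier transform.

\begin{lemma}\label{lem:chain}
If $D$ is not exceptional, there are $v_1,\dots,v_r\in\cS$ such that $v_1=\cR^{-1}\psi$, $v_r=\phi$, and each $(v_l,v_{l+1})$ is a link.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of $w\in\cS$ for which $\cG(w,\Lambda_0)$ is a frame, and let $\mathcal C$ be the path component of $\phi$ in $\mathcal W$. The invertible elements $a\in\cA$ preserve $\mathcal W$ and preserve links, since $[av,(a^*)^{-1}f]=[v,f]$. If $[w,h]=1$ and $w'$ is close to $w$, then $a=1+\Theta_{w'-w,h}$ is invertible and $aw=w'$. So the orbits in $\mathcal W$ are open, and every $w\in\mathcal C$ has the form $a\phi$. By Lemmas~\ref{lem:stable} and~\ref{lem:nil}, all windows near $w$ are then linked to $a\psi$. By connectedness, any two elements of $\mathcal C$ are joined by a finite chain of links.

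It remains to show that $\cR^{-1}\psi\in\mathcal C$. Consider the nonnegative $w\in\cS$ with
$$\inf_{|x|\le1/2}w(x)>\sum_{l\ne0}\ \sup_{|x|\le1/2}w(x+lD).$$
A linear combination of $\cG(w,\Gamma_0)$ has the form $\sum_lm_l(x)w(x-lD)$ with $1$-periodic $m_l$. Restricting it to the disjoint intervals $lD+[-\frac12,\frac12]$ and using Young's inequality gives a lower Riesz bound. These $w$ therefore form a convex subset of $\mathcal W$. It contains $\phi$, and it contains $\e^{-cx^2}$ for large $c$. By Proposition~\ref{known}(3), $\mathcal C$ contains all nonzero multiples of all the Gaussians $\e^{-cx^2}$. The homeomorphism $\cR^{-1}$ of $\mathcal W$ permutes these functions, so it preserves $\mathcal C$. Finally $\psi\in\mathcal C$, being a translate of $\phi$.
\end{proof}

We now return to $\Lambda$. \emph{From here until the proof of Theorem~\ref{th:main}, we assume that $t(\Lambda)$ is dense.} Equivalently, $t$ is injective on $\Lambda$, and hence on $\Gamma$.

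Take a basis $\mu_0,\mu_1$ of $\Gamma$ with determinant $D$, and write $\tau_n=|t_{\mu_n}|>0$. Define $\mu_{n+1}=a_n\mu_n-\mu_{n-1}$, where $a_n\in\Z$ is chosen so that $\tau_{n+1}\le\tau_n/2$. After discarding some initial terms, this inequality and $\tau_n\le2^{-n-1}$ hold for all $n\ge0$. Consecutive vectors form a basis of determinant $D$. Hence $|\omega_{\mu_{n+1}}|\le\frac12|\omega_{\mu_n}|+D/\tau_n$, and so $|\mu_n|=O(1/\tau_{n-1})$.

For $n\ge1$ define $S_n\in SL_2(\R)$ by $S_ne_1=\mu_{n-1}$ and $S_ne_2=\mu_n$. Its metaplectic operator $\cM_n$ carries bracket identities over $\Gamma_0$ to bracket identities over $\Gamma$. We have $S_{n+1}=S_nC_nR$, where $C_ne_1=e_1-a_ne_2$ and $C_ne_2=e_2$. So we may take
\begin{equation}\label{eq:rec}
\cM_{n+1}=\cM_n\,\chi_n\,\cR,\qquad \chi_n(x)=\e^{-\pi\ii a_nx^2/D}.
\end{equation}
Fix an even $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
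$$\widetilde\cM_nf=\beta(\cdot/\sqrt{\tau_{n-1}})\,\cM_nf .$$
Part (c) of the next lemma is what allows us to avoid any assumption on the size of $\tau_{n-1}/\tau_n$.

\begin{lemma}\label{lem:loc}
The following hold for every $s$, uniformly for $f$ in a bounded subset of $\cS$.
\begin{enumerate}
\item[(a)] $\|\cM_nf\|_{(s)}+\|\widetilde\cM_nf\|_{(s)}=O(\tau_{n-1}^{-C})$ for some $C=C(s)$.
\item[(b)] $\|\cM_nf-\widetilde\cM_nf\|_{(s)}=O(\tau_{n-1}^N)$ for every $N$.
\item[(c)] $\|\cM_n\phi-\widetilde\cM_n\phi\|_{(s)}=O(\tau_{n}^N)$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition~\ref{known}(4). Part (a) follows from $\|S_n\|=O(1/\tau_{n-1})$. Integration by parts gives $\|u\|_{(s)}^2\le C\|u\|_{(2s)}\|u\|_2$. In view of (a), it therefore suffices in (b) and (c) to estimate the $L^2$ norms of $\cM_nf$ and $\cM_n\phi$ on $\{|x|\ge\sqrt{\tau_{n-1}}\}$.

The first row of $S=S_n$ is $(\pm\tau_{n-1}/D,\pm\tau_n)$. Hence $\|X^l\cM_nf\|_2=O(\tau_{n-1}^l)$ for every $l$, which gives (b). In the integral formula for $|\cM_n\phi(x)|$ the phase is
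$$\frac{\pi x}{S_{12}}\Big(\frac{S_{11}}x\,\xi^2-2\xi\Big),\qquad \Big|\frac{S_{11}}{x}\Big|\le\sqrt{\tau_{n-1}}.$$
For large $n$ the derivative of the expression in parentheses has modulus at least $1$ on $\supp\phi$. Repeated integration by parts gives $|\cM_n\phi(x)|\le C_l\tau_n^{-1/2}(\tau_n/|x|)^l$. Since $|x|\ge\sqrt{\tau_n}$, (c) follows.
\end{proof}

We can now produce a sequence of shrinking windows in which each consecutive pair satisfies the duality system up to a very small defect.

\begin{prop}\label{prop:seq}
Suppose that $D$ is not exceptional. There are $k\geq 1$, $\theta\in(0,1)$, a nondecreasing sequence $L_j>0$ with $L_j/j\to\infty$, points $\nu_j\in\Gamma$, and functions $u_j,H_{j,0},\dots,H_{j,k-1}\in C_c^\infty(\R)$, $j\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] $\Delta_j:=t_{\nu_j}=(1+o(1))\theta^j$. The supports of $u_j$ and $H_{j,i}$ lie within $o(\theta^j)$ of $0$ and of $-i\Delta_j$, respectively. Infinitely many $u_j$ are even.
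\item[(b)] For all $s$ and all $\eta>0$, the quantities $\sum_{l\le j}|\nu_l|$, $\|u_{j+1}\|_{(s)}$, $\|H_{j+1,0}\|_{(s)}$ and $\|H_{j,i}\|_{(s)}$ are $O(\e^{\eta L_j})$.
\item[(c)] With $H_{j,-1}=H_{j,k}=0$, the defects
$$\cE_{j,i}=[u_j,H_{j,i}]+[\pi(\nu_j)u_{j+1},H_{j,i-1}]-\delta_{i,0}\qquad(0\le i\le k)$$
satisfy $\|\cE_{j,i}\|_s=O(\e^{-NL_j})$ for all $s$ and $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k$ be the largest of $k_0$ and the orders of the links in Lemma~\ref{lem:chain}. Shorter solutions of \eqref{eq:link} will be extended by zeros. Write $j=(n-1)r+l$ with $1\le l\le r$, and put
$$\theta=2^{-1/(3r)},\qquad N_j=1/\tau_{\lfloor j/r\rfloor}.$$
Then $N_j\ge2^{j/r}$, $N_{j-1}=1/\tau_{n-1}$, and $\sqrt{\tau_{n-1}}=o(\theta^j)$. We first construct Schwartz functions with zero defects, starting from $u_j=\cM_nv_l$.

$\bullet$ Let $l<r$, so that $N_j=1/\tau_{n-1}$. Apply Lemma~\ref{lem:stable}(b) to $(v_l,v_{l+1})$. Since the admissible $m$ have bounded gaps, one of them gives $\nu_j=m\mu_{n-1}$ with $t_{\nu_j}=\theta^j+O(\tau_{n-1})$. Put $H_{j,i}=\pi(\nu_j)^{-i}\cM_nf_i$.

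$\bullet$ Let $l=r$, so that $N_j=1/\tau_n$ and $u_j=\cM_n\phi$. Choose $\nu_j=m\mu_n$ with $|t_{\nu_j}-\theta^j|\le\tau_n$. By \eqref{eq:rec},
$$\pi(\nu_j)u_{j+1}=\cM_n(\e^{2\pi\ii mx}\chi_n\psi).$$
Thus $[u_j,u_j]=1$, and $[\pi(\nu_j)u_{j+1},u_j]^{k}=0$ by Lemma~\ref{lem:nil}. Put
$$H_{j,i}=\big(-[u_j,\pi(\nu_j)u_{j+1}]\big)^iu_j .$$

In both cases the defects vanish and $|\nu_j|=O(N_j^2)$. Now replace every $\cM_n$ by $\widetilde\cM_n$ in the definitions of $u_j$ and $H_{j,i}$, using the new $u_j,u_{j+1}$ in the last formula. Then (a) holds, with $u_j$ even whenever $r$ divides $j$. By Lemma~\ref{lem:loc}(a) and Proposition~\ref{known}(1), each quantity in (b) is $O(N_j^C)$ for some $C$, both before and after the replacement. By Lemma~\ref{lem:loc}(b) and (c), the replacement changes $u_j$, $u_{j+1}$, and therefore also $H_{j,i}$, by $O(N_j^{-N})$ in every norm, for every $N$. Hence $\|\cE_{j,i}\|_s=O(N_j^{-N})$ for all $s$ and $N$.

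Choose a nondecreasing sequence $1\le\kappa_j\to\infty$ that grows so slowly that $\|\cE_{j,i}\|_{\kappa_j}\le N_j^{-\kappa_j^2}$ for large $j$. Then $L_j=\kappa_j\log N_j$ has the required properties.
\end{proof}

The next result removes the defects without losing compact support.

\begin{prop}\label{prop:dual}
Suppose that $D$ is not exceptional. For every $\delta>0$ there are $g,h\in C_c^\infty(-\delta,\delta)$ with $[g,h]=1$.
\end{prop}

\begin{proof}
Fix $\vartheta\in(\theta,1)$ and put
$$\eps=\frac{1-\vartheta}{4(k+2)},\qquad \eta=\frac\eps8,\qquad K=4k+\frac4{1-\vartheta}.$$
Take a large $j_0$ for which $u_{j_0}$ is even. Discard the earlier terms and renumber, so that $j_0$ becomes $0$, and set $L_{-1}=L_0$. For all $j\ge0$ we then have $0<\Delta_{j+1}\le\vartheta\Delta_j$, and the supports of $u_j$ and $H_{j,i}$ lie within $\eta\Delta_j$ of $0$ and $-i\Delta_j$. The constants $C_s$ below do not depend on $j_0$.

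\smallskip\noindent\emph{Step 1: the window and its partial duals.}
For $j\ge0$ put
$$x_j=\sum_{l<j}\Delta_l,\qquad \Phi_j=\sum_{0\le l<j}L_l,\qquad y_j=\frac{L_j}{\Delta_j},\qquad W_j=\pi(\nu_0)\cdots\pi(\nu_{j-1}).$$
Note that $y_j\le\vartheta y_{j+1}$. Let $w_j=W_ju_j$, $w_{-j}(x)=w_j(-x)$ and $x_{-j}=-x_j$. Proposition~\ref{prop:seq}(b) gives
\begin{equation}\label{eq:size}
\begin{gathered}
\|w_m\|_{(s)}\le C_s\e^{\eta L_{|m|-1}},\\
\|W_jH_{j,0}\|_{(s)}\le C_s\e^{\eta L_{j-1}},\qquad
\|W_jH_{j,i}\|_{(s)}\le C_s\e^{\eta L_j}.
\end{gathered}
\end{equation}
Define
$$g=\sum_{m\in\Z}\e^{-\Phi_{|m|}}w_m,\qquad h_j=\sum_{i=0}^{k-1}\e^{\Phi_j-iL_j}W_jH_{j,i}.$$
The first series converges in $\cS$ to an even function. Separating the terms $m=j,j+1$, we find that $r_j:=[g,h_j]-1$ equals
\begin{equation}\label{eq:rj}
\sum_{i=0}^k\e^{-iL_j}W_j\cE_{j,i}W_j^*
+\sum_{m\ne j,j+1}\ \sum_{i=0}^{k-1}\e^{\Phi_j-\Phi_{|m|}-iL_j}[w_m,W_jH_{j,i}].
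\end{equation}
The lags of $[w_m,W_jH_{j,i}]$ have the form
\begin{equation}\label{eq:lag}
d=x_m-x_j+i\Delta_j+\zeta,\qquad|\zeta|\le\eta(\Delta_{|m|}+\Delta_j),
\end{equation}
and those of $\cE_{j,i}$ are within $2\eta\Delta_j$ of $i\Delta_j$. By the choice of $K$, all of them lie in $[-K\Delta_0,K\Delta_j/2]$.

\smallskip\noindent\emph{Step 2: a convex weight.}
Put $\xi_j=K(\Delta_0+x_j)$ and $\xi_\infty=\lim\xi_j$. Let $\Psi$ be the continuous even function on $(-\xi_\infty,\xi_\infty)$ that vanishes on $[0,\xi_0]$ and has slope $(1+\eps)y_j$ on $[\xi_j,\xi_{j+1}]$. Partition $[0,\xi_\infty)$ into the intervals
$$I_0=\Big[0,\frac{\xi_0+\xi_1}2\Big),\qquad I_j=\Big[\frac{\xi_{j-1}+\xi_j}2,\frac{\xi_j+\xi_{j+1}}2\Big)\quad(j\ge1).$$
Fix $j$ and $t\in I_j$. Let $F$ be the continuous function with $F(0)=0$ and
$$F'(d)=\begin{cases}0,& x_j+d<0,\\ y_l,& x_l<x_j+d<x_{l+1},\quad 0\le l<j,\\ y_j,& d>0.\end{cases}$$
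For $d\in[-K\Delta_0,K\Delta_j/2]$ we have $t+d\in[-\xi_0,\xi_{j+1}]$, and
\begin{equation}\label{eq:weight}
\Psi(t+d)-\Psi(t)\le(1+\eps)F(d).
\end{equation}
Indeed, $0\le\Psi'\le(1+\eps)y_j$ almost everywhere on $[-\xi_0,\xi_{j+1}]$, which settles the case $d\ge0$. For $0\le l<j$ we have $t-\xi_l\ge\frac K2(x_j-x_l)$, so $x_j+d>x_l$ implies $t+d>\xi_l$. Thus $\Psi'(t+d)\ge(1+\eps)F'(d)$ for almost every $d\in[-K\Delta_0,0]$, and integration gives \eqref{eq:weight}.

\smallskip\noindent\emph{Step 3: the errors are small for this weight.}
Let $m\ne j,j+1$, and let $d$ be as in \eqref{eq:lag}. Put $\ell=\max(L_{|m|-1},L_{j-1})$ if $i=0$, and $\ell=\max(L_{|m|-1},L_j)$ if $i\ge1$. We claim that
\begin{equation}\label{eq:E}
E:=\Phi_j-\Phi_{|m|}-iL_j+(1+\eps)F(d)\le-\tfrac{\eps}{2}\,\ell .
\end{equation}

$\bullet$ Let $m\ge j+2$ and $\Sigma=\Phi_m-\Phi_{j+1}$, so that $\Sigma\ge\ell\ge L_j$. Since $y_j\Delta_l\le\vartheta L_l$ for $l>j$, we have $F(d)\le(i+1+2\eta)L_j+\vartheta\Sigma$. Therefore
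$$E\le(\eps k+4\eta)L_j-(1-\vartheta-\eps)\Sigma\le-\tfrac34(1-\vartheta)\Sigma,$$
which gives \eqref{eq:E}.

$\bullet$ Let $m<j$. Put $m'=\max(m,0)$, $\Sigma=\Phi_j-\Phi_{m'}$ and $d_0=d-i\Delta_j$. By \eqref{eq:lag}, $d_0\le-\Delta_j/2$ and $F(d_0)\le-(1-2\eta)\Sigma$. The slope of $F$ is at most $y_j$, and at most $\vartheta y_j$ on the negative half-line. Hence
$$F(d)\le-(1-2\eta)\Sigma+iL_j-\tfrac12\min(i,1)(1-\vartheta)L_j,$$
and consequently
$$E\le-(\Phi_{|m|}-\Phi_{m'})-\tfrac\eps2\Sigma-\tfrac14\min(i,1)(1-\vartheta)L_j .$$
If $j\ge1$, then $\Sigma\ge L_{j-1}$. If $m\ge0$, then $L_{m-1}\le L_{j-1}$. If $m<0$, then $\Phi_{|m|}-\Phi_{m'}\ge L_{|m|-1}\ge L_{-1}$. So \eqref{eq:E} holds in every case.

By \eqref{eq:size}, $\|[w_m,W_jH_{j,i}]\|_s\le C_s\e^{\eps\ell/4}$. For the first sum in \eqref{eq:rj} we use Proposition~\ref{prop:seq}(c) and the bound $(1+\eps)F(d)\le KL_j$. Altogether, for all $j$ and all $t\in I_j$,
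\begin{equation}\label{eq:column}
\sum_{\mu\in\Gamma}|(r_j)_\mu|(1+|\mu|)^s\e^{\Psi(t+t_\mu)-\Psi(t)}\le C_s\sum_{l\ge0}\e^{-\eps L_l/4}.
\end{equation}
The last series is the tail of a fixed convergent series. We take $j_0$ so large that the right-hand side is at most $\frac12$ for $s=0$.

\smallskip\noindent\emph{Step 4: the exact dual.}
For $\mu\in\Gamma$ with $t_\mu\in I_j$ put $h^\mu=h_j$. If $t_\mu<0$ and $-t_\mu\in I_j$, put $h^\mu(x)=h_j(-x)$. Because $g$ is even, the coefficients of $[g,h^\mu]-1$ in the second case are those of $r_j$ reflected through the origin. On elements with lags in $(-\xi_\infty,\xi_\infty)$ define
$$\mathcal Tb=\sum_\mu b_\mu\big([g,h^\mu]-1\big)\pi(\mu),\qquad
\|b\|_{\Psi,s}=\sum_\mu|b_\mu|(1+|\mu|)^s\e^{\Psi(t_\mu)}.$$
By Step 2, the lags of $\mathcal Tb$ stay in $(-\xi_\infty,\xi_\infty)$. By \eqref{eq:column}, $\mathcal T$ has norm at most $\frac12$ for $\|\cdot\|_{\Psi,0}$. Expand $\mathcal T^l1$ as a sum over $l$ successive increments of $\mu$. Then \eqref{eq:sum} and \eqref{eq:column} give $\|\mathcal T^l1\|_{\Psi,s}=O(l^{s+1}2^{-l})$. Thus $b=\sum_{l\ge0}(-\mathcal T)^l1$ satisfies $b+\mathcal Tb=1$, and $\|b\|_{\Psi,s}<\infty$ for all $s$.

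By \eqref{eq:size}, $\|h_j\|_{(s)}=O(\e^{2\Phi_j})$, while $\Psi\ge K\Phi_j/2\ge2\Phi_j$ on $I_j$. Hence
$$h=\sum_\mu\overline{b_\mu}\,\pi(\mu)^*h^\mu$$
converges in $\cS$, and $[g,h]=\sum_\mu b_\mu[g,h^\mu]\pi(\mu)=b+\mathcal Tb=1$. Both $g$ and $h$ are supported in $[-C\Delta_0,C\Delta_0]$, where $C$ depends only on $k$ and $\vartheta$. Since $\Delta_0\to0$ as $j_0\to\infty$, the proof is complete.
\end{proof}

The exceptional densities are reached by applying Proposition~\ref{prop:dual} to a finer lattice and taking a random combination of the resulting windows.

\begin{prop}\label{prop:exc}
The conclusion of Proposition~\ref{prop:dual} also holds when $D=q/p$ with $q=p+1$.
\end{prop}

\begin{proof}
\emph{Step 1: a matrix representation.}
Let $\Xi=p^{-1}\Lambda$, so that $\Lambda=p\Xi$ and $\Gamma=q\Xi$. Choose $S\in SL_2(\R)$ with $S\Xi=\frac1{pq}\Z\times\Z$, and let $\cM$ be its metaplectic operator. For $\kappa\in[0,1]^2$ define the $p\times q$ matrix
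$$Zf(\kappa)_{l,m}=q^{-1/2}\sum_{x\in\frac{\kappa_1}q+\frac lp+\frac mq+\Z}\cM f(x)\,\e^{2\pi\ii p\kappa_2x},\qquad l\in\Z/p\Z,\ m\in\Z/q\Z.$$
The generators $(0,q)$ and $(1/p,0)$ of $S\Gamma$ act on $Zf$ from the left, by $\e^{2\pi\ii\kappa_1}\operatorname{diag}(\e^{2\pi\ii ql/p})$ and by $\e^{2\pi\ii\kappa_2}$ times the cyclic shift. So, writing $S\mu=(n_2/p,qn_1)$, we have $Z\pi(\mu)f=\e^{2\pi\ii n\cdot\kappa}\sigma_\mu Zf$, where the unitary matrices $\sigma_\mu$ multiply like the $\pi(\mu)$. The generators of $S\Lambda$ act from the right by the analogous $q\times q$ matrices, up to unimodular factors. The products of powers of the diagonal matrix and the shift form an orthogonal basis of the matrices of the given size. It follows that, for the Hilbert--Schmidt inner product and any choice of representatives,
\begin{equation}\label{eq:span}
\sum_{\xi\in\Xi/pq\Xi}|\ip{Z\pi(\xi)f(\kappa)}{B}|^2=pq\,\|Zf(\kappa)\|^2\|B\|^2 .
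\end{equation}

For $y\in\R$ and $b\in\cB$ with bounded lags put
$$E_\mu(\kappa,y)=\e^{2\pi\ii n\cdot\kappa+yt_\mu},\qquad \widehat b=\sum_\mu b_\mu E_\mu\sigma_\mu,\qquad f_y(x)=\e^{yx}f(x).$$
The map $b\mapsto\widehat b$ is multiplicative, and for $f,g\in C_c^\infty(\R)$
\begin{equation}\label{eq:zz}
\widehat{[f,g]}(\kappa,y)=Zf_y(\kappa)\,Zg_{-y}(\kappa)^*.
\end{equation}
Indeed, for $y=0$ the $(l,l')$ entry of either side is
$$\frac1q\sum_{j\equiv l-l'\ (\mathrm{mod}\ p)}\ \sum_{x\in\frac{\kappa_1}q+\frac lp+\frac1q\Z}\cM f(x)\overline{\cM g(x-j/p)}\,\e^{2\pi\ii j\kappa_2},$$
as in \eqref{eq:walnut}. The general case follows from $\ip{f_y}{\pi(\mu)g_{-y}}=\e^{yt_\mu}\ip{f}{\pi(\mu)g}$. Also, if $f$ is smooth and supported in $[-\gamma,\gamma]$, then $Zf_y(\kappa)$ and its first derivatives in $(\kappa,y)$ are $O((1+|y|)^C\e^{\gamma|y|})$.

\smallskip\noindent\emph{Step 2: a random window.}
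Let $0<\gamma<\delta/3$. The lattice $\frac12\Lambda$ has adjoint $2\Gamma$, and its density $4D$ is not exceptional. Take the pair given by Proposition~\ref{prop:dual} for this lattice, and shift it by four representatives of $\frac12\Lambda/\Lambda$ with small time coordinates. Summing over these shifts cancels the coefficients at $\Gamma\setminus2\Gamma$. After normalization we obtain $g^a,h^a\in C_c^\infty(-\gamma,\gamma)$ with $\sum_{a=1}^4[g^a,h^a]=1$. By \eqref{eq:zz},
$$\max_a\|Zg^a_y(\kappa)\|\ge c\,\e^{-2\gamma|y|}.$$
Choose one set of representatives of $\Xi/pq\Xi$ with $t_\xi\in(\delta-3\gamma,\delta-2\gamma)$, and another with $-t_\xi$ in this interval. The finitely many functions $f=\pi(\xi)g^a$ lie in $C_c^\infty(-\delta,\delta)$, and $f_y=\e^{yt_\xi}\pi(\xi)g^a_y$. By \eqref{eq:span} they satisfy
$$\sum_f|\ip{Zf_y(\kappa)}B|^2\ge c\,\e^{2(\delta-5\gamma)|y|}\|B\|^2 .$$

Collect these functions for a sequence $\gamma\to0$, and rescale them to a sequence $(f^n)$ with $\sum_n\|f^n\|_{(s)}<\infty$ for all $s$. Let $G=\sum_n\zeta_nf^n$, where the $\zeta_n$ are independent standard complex Gaussian variables. Almost surely $G$ is smooth and supported in $[-\delta,\delta]$. For every $\gamma>0$, the covariance of the Gaussian matrix
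$$Y(\kappa,y)=\e^{-\delta|y|}ZG_y(\kappa)$$
is at least $c_\gamma\e^{-\gamma|y|}$ times the identity. We claim that almost surely its least singular value satisfies
\begin{equation}\label{eq:smin}
\inf_{\kappa,y}\ \e^{\gamma|y|}s_{\min}(Y(\kappa,y))>0\quad\text{for every }\gamma>0 .
\end{equation}

If $s_{\min}(Y)\le\eps$ at a given point, some row is within $\sqrt p\,\eps$ of the span of the other rows, which has complex codimension at least two. A Gaussian matrix with covariance at least $v^2$ is distributed as $v$ times a standard one plus an independent matrix. Conditioning therefore bounds the probability of this event by $C(\eps/v)^4$. Cover $[0,1]^2\times[l,l+1]$, $l\in\Z$, by a net of mesh $\eps^{7/6}$ with $O(\eps^{-7/2})$ points. The probability that $s_{\min}\le\eps$ somewhere on the net is at most $C_\gamma\eps^{1/2}\e^{\gamma|l|}$. For $\eps=2^{-i}\e^{-4\gamma|l|}$ these bounds are summable over $i\ge1$ and $l\in\Z$. By the Borel--Cantelli lemma, for all large $i$ none of these events occurs, whatever $l$ is. The Lipschitz constant of $Y$ on the $l$-th box is $O((1+|l|)^C)$. So for large $i$ we have $s_{\min}\ge\eps/2$ on the whole box, for every $l$. Letting $\gamma\to0$ along a sequence proves \eqref{eq:smin}.

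Since $3p>q$, the same argument, with columns in place of rows, applies to the $3p\times q$ matrix obtained by stacking three independent copies of $Y$. Fix realizations $G$ and $G^1,G^2,G^3$ for which both conclusions hold. By \eqref{eq:zz}, the $p\times3p$ matrix
$$M=\big(\widehat{[G,G^1]}\ \ \widehat{[G,G^2]}\ \ \widehat{[G,G^3]}\big)$$
satisfies $s_{\min}(M)\ge c_\gamma\e^{(2\delta-\gamma)|y|}$ for every $\gamma>0$.

\smallskip\noindent\emph{Step 3: a B\'ezout identity.}
Let $\mathcal Z_T$ be the space of functions $\sum_{|t_\mu|\le T}c_\mu E_\mu$ with rapidly decreasing coefficients, and put $T=2p\delta$. The $p\times p$ minors $d_i$ of $M$ belong to $\mathcal Z_T$, so they and all their derivatives are $O(\e^{T|y|})$. By the Cauchy--Binet formula, $\sum_i|d_i|^2\ge c_\gamma\e^{(2T-\gamma)|y|}$ for every $\gamma>0$. Hence the functions $\varphi_i=\overline{d_i}/\sum_j|d_j|^2$ and all their derivatives are $O(\e^{-T|y|/2})$.

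Let $\bar\partial$ be the constant coefficient derivation on $(\R/\Z)^2\times\R$ that acts as $\partial_y-t_\mu$ on the Fourier coefficient in $\kappa$ with index $\mu$. It annihilates $\mathcal Z_T$. We solve
$$\bar\partial U_{ij}=\varphi_i\bar\partial\varphi_j-\varphi_j\bar\partial\varphi_i$$
one Fourier coefficient at a time. If $c(y)$ is the coefficient of the right-hand side, we take
$$-\int_y^\infty\e^{t_\mu(y-y')}c(y')\,dy'\quad\text{if }t_\mu\ge0,\qquad
\int_{-\infty}^y\e^{t_\mu(y-y')}c(y')\,dy'\quad\text{if }t_\mu<0.$$
The exponentials are at most $1$, and $\|c\|_{L^1}$ decreases rapidly in $\mu$. So $U_{ij}=-U_{ji}$ is smooth and bounded. The functions $A_i=\varphi_i+\sum_jU_{ij}d_j$ satisfy
$$\sum_iA_id_i=1,\qquad\bar\partial A_i=0,\qquad A_i=O(\e^{T|y|}).$$
They are smooth, so the last two properties imply $A_i\in\mathcal Z_T$.

Cramer's rule now gives a right inverse of $M$ with entries in $\mathcal Z_{2T}$. That is, $\sum_{a=1}^3\widehat{[G,G^a]}\,B_a=1$ for some $p\times p$ matrices $B_a=\sum_\mu E_\mu B_{a,\mu}$. Project the coefficient of each $E_\mu$ in this identity orthogonally onto $\C\sigma_\mu$. Left multiplication by $\sigma_\nu$ is unitary and maps $\C\sigma_\mu$ onto $\C\sigma_{\nu+\mu}$. We therefore obtain
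$$\sum_{a=1}^3[G,G^a]\,b_a=1,\qquad b_a=\frac1p\sum_\mu\ip{B_{a,\mu}}{\sigma_\mu}\pi(\mu).$$
Thus $[G,H]=1$ for $H=\sum_ab_a^*G^a$, which is smooth and supported in $|x|\le(4p+1)\delta$. Since $\delta$ was arbitrary, the proposition follows.
\end{proof}

The last ingredient is a factorization that does not increase the lags.

\begin{lemma}\label{lem:fr}
Let $Q\in\cA$ have its lags in $[-T,T]$, and suppose that $Q\ge c>0$ on $L^2(\R)$. Then $Q=V^*V$ for some $V\in\cA$ with lags in $[0,T]$.
\end{lemma}

\begin{proof}
Put $\tr(a)=a_0$ for $a\in\cA$. For $f\in L^2(\R)$, the continuous function $z\mapsto\ip{a\pi(z)f}{\pi(z)f}$ has mean $\tr(a)\|f\|_2^2$ over $\R^2/\Gamma$. Hence $\tr$ extends to a faithful positive trace on the norm closure of $\cA$.

In particular $\tr(a^*Qa)\ge c\sum_\lambda|a_\lambda|^2$. So the compression of left multiplication by $Q$ to $\ell^2(\{\lambda:t_\lambda\ge0\})$ is invertible. Extend it by the identity to $\ell^2(\Lambda)$ and apply its inverse to $1$. By Proposition~\ref{known}(5), we get a nonzero $a\in\cA$ with nonnegative lags such that $Qa-1$ has only negative lags.

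The element $a^*Qa$ is self-adjoint and has no positive lags, so its only lag is $0$. Since $t$ is injective on $\Lambda$, it is a positive scalar, and after rescaling $a^*Qa=1$. The isometry $Y=Q^{1/2}a$ satisfies $\tr(1-YY^*)=0$, so $YY^*=1$. Put $V=a^*Q$. Then $V^*V=Q^{1/2}YY^*Q^{1/2}=Q$. The lags of $a^*Q$ are at most $T$, and they are nonnegative because $V=(Qa)^*$.
\end{proof}

We now have everything needed for the main result.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $g\in C_c^\infty(I)$ is a Parseval window. Then $D>1$ by fact (b) of Section~\ref{sec1}. If $I+t(\Lambda)\ne\R$, then $t(\Lambda)=a\Z$ with $a\ge|I|$. The translates of $\supp g$ then miss an open set, which is impossible.

Conversely, let $D>1$ and $I+t(\Lambda)=\R$. Translates of Parseval windows are Parseval windows, so only the length of $I$ matters.

$\bullet$ If $t(\Lambda)=a\Z$, then $a<|I|$, and $\Lambda=S\Lambda_0$ for some $S\in SL_2(\R)$ with $S_{11}=a$ and $S_{12}=0$. Let $\cM$ be the metaplectic operator of $S$, and take $\phi$ with $a(1+\rho)<|I|$. Then a translate of $D^{-1/2}\cM\phi$ is the required window. This is the classical construction.

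$\bullet$ Let $t(\Lambda)$ be dense, and let $0<6\delta<|I|$. By Propositions~\ref{prop:dual} and~\ref{prop:exc} there are $g,h\in C_c^\infty(-\delta,\delta)$ with $[g,h]=1$. Put
$$Q=\Theta_{h,h}+(1-\Theta_{g,h})^*(1-\Theta_{g,h})\in\cA .$$
Its lags lie in $[-4\delta,4\delta]$. Let $T_g,T_h:\ell^2(\Gamma)\to L^2(\R)$ be the bounded synthesis operators of $\cG(g,\Gamma)$ and $\cG(h,\Gamma)$. By Proposition~\ref{known}(1), $\Theta_{g,h}=T_gT_h^*$ and $\Theta_{h,h}=T_hT_h^*$. Hence
$$\ip{Qf}f=\|T_h^*f\|^2+\|f-T_gT_h^*f\|_2^2\ge\frac{\|f\|_2^2}{1+\|T_g\|^2}.$$
Moreover $\Theta_{g,h}g=[g,h]g=g$ and $\Theta_{h,h}g=[g,h]h=h$, so $Qg=h$. Write $Q=V^*V$ as in Lemma~\ref{lem:fr}. Then $Vg$ is smooth and supported in $[-\delta,5\delta]$, and
$$[Vg,Vg]=[g,Qg]=[g,h]=1 .$$
Thus a translate of $D^{-1/2}Vg$ is a Parseval window in $C_c^\infty(I)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
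The cases $D<1$, $D=1$ and $D>1$ are covered by fact (a), fact (e) and Theorem~\ref{th:main}, respectively.
\end{proof}

\begin{rem}
The lattices in the conjecture of Han and Wang are $\Lambda_\alpha=\{(m+\alpha n,n):m,n\in\Z\}$ with $\alpha$ irrational. By \cite{Li} they have no compactly supported Parseval window, whereas by Theorem~\ref{th:main} every $c\Lambda_\alpha$ with $0<c<1$ has a smooth one.

Tensor products give Parseval windows in $C_c^\infty(\R^d)$ for all products of $d$ planar lattices, each of density greater than one. We do not settle the problem for general lattices in $\R^{2d}$ with $d\ge2$. Both the continued fraction and the factorization in Lemma~\ref{lem:fr} use that time is one-dimensional.
\end{rem}

\end{document}
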